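\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\setlist[itemize]{itemsep=2pt,topsep=4pt}
\setlist[enumerate]{itemsep=2pt,topsep=4pt,label={\rm(\emph{\roman*})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eqdef}{\triangleq}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\APC}{\mathsf{APC}}
\newcommand{\Tpv}{\mathsf{T}_{\mathsf{PV}}}
\newcommand{\Lpv}{\mathcal{L}_{\mathsf{PV}}}
\newcommand{\LB}{\mathsf{LB}}
\newcommand{\LBw}{\mathsf{LB}_{\mathsf{wst}}}
\newcommand{\Error}{\mathsf{Error}}
\newcommand{\Acc}{\mathsf{Acc}}
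\newcommand{\Rej}{\mathsf{Rej}}
\newcommand{\Play}{\mathsf{Play}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\PiS}{\Pi_i\text{-}\mathsf{SIZE}}
\newcommand{\SigS}{\Sigma_i\text{-}\mathsf{SIZE}}
\newcommand{\FPo}{\mathsf{FP}^{\Sigma^p_{i-1}}}
\newcommand{\Po}{\mathsf{P}^{\Sigma^p_{i-1}}}

\title{A short proof of the unprovability of strong complexity\\ lower bounds in bounded arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Tpv^i$ be the theory of all true $\forall\Sigma^b_{i-1}$-sentences in the language of $\PV$. Li and Oliveira \cite{LO23} showed that $\Tpv^i$ cannot prove that $\Pi_i$-circuits of size $n^d$ are hard on average for $\Sigma_i$-circuits of size $2^{n^\delta}$. Their proof combines a witnessing theorem for arbitrarily many quantifiers, the Nisan--Wigderson generator, and hardness amplification in the polynomial hierarchy.

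We give a short proof that needs none of these three tools. It applies the classical KPT Theorem once, to a circuit that verifies Lamport-style signatures, and ends with a greedy covering argument. The conclusion is also stronger: for every $i\ge 1$, the theory $\Tpv^i$ does not prove even the \emph{worst-case} separation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Much of complexity theory can be developed in weak fragments of arithmetic, such as Cook's $\PV$ \cite{Coo75} and Je\v{r}\'abek's $\APC_1$ \cite{Jer07}. Showing that such a theory cannot prove a conjectured lower bound therefore rules out a large and precisely defined class of arguments. See \cite{Oli25} for a survey.

\medskip
\noindent\textbf{Unprovability of Average-Case Lower Bounds.}
Building on work of Kraj\'i\v{c}ek \cite{Kra11} and Pich \cite{Pic15}, Pich and Santhanam \cite{PS21} showed that $\PV$ cannot prove that a given $\mathsf{NP}$ machine is hard on average for co-nondeterministic circuits of sub-exponential size. Li and Oliveira \cite{LO23} obtained such a result at every level of the polynomial hierarchy, and for a sentence that only asserts the \emph{existence} of a hard circuit. At the third level their theorem applies to $\APC_1$. More recently, Je\v{z}il and Tsintsilidas \cite{JT26} extended the result of \cite{PS21} to $\PV$ with a weak additional induction scheme.

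These proofs use the Nisan--Wigderson generator \cite{NW94} to turn a proof of the lower bound into a circuit that is slightly correlated with the hard function. To reach a contradiction from so little, one has to start from average-case hardness, and to amplify it \cite{HVV06} if it is mild.

\medskip
\noindent\textbf{Unprovability of Worst-Case Lower Bounds.}
Chen, Li, and Oliveira \cite{CLO25} showed that worst-case lower bounds against co-nondeterministic circuits are unprovable in the \emph{intuitionistic} theory $\mathsf{IS}^1_2$. There a proof yields an algorithm that finds an error of a given circuit at the first attempt. A classical proof yields only an interactive algorithm, which may fail several times and learn from each failure.

\medskip
\noindent\textbf{Our Contributions.}
We show how to extract a circuit that is correct on \emph{every} input from such an interactive algorithm.
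\begin{enumerate}
\item This gives a short proof of the main theorem of \cite{LO23}, for all values of its parameters. Apart from textbook facts, the only result we quote is the KPT Theorem \cite{KPT91}.
\item The same proof shows that the worst-case lower bound is unprovable. To our knowledge this is new, already for $\PV$.
\end{enumerate}

\subsection{Results}

\noindent\textbf{The Theories.}
We work in the setting of \cite{LO23}. The language $\Lpv$ has a symbol for each polynomial-time function. For $i\ge1$, the axioms of $\Tpv^i$ are the $\forall\Sigma^b_{i-1}$-sentences of $\Lpv$ that hold in $\bbN$.

\medskip
\noindent\textbf{The Lower Bound Sentences.}
Let $\Error(C,D,x)$ say that $C(x)\neq D(x)$. The average-case sentence $\LB^i(s_1,s_2,m,n_0)$ is
\begin{align*}
&\forall n\in\mathsf{LogLog}\text{ with }n\ge n_0~~\exists C\in\PiS[s_1(n)]~~\forall D\in\SigS[s_2(n)]\\
&\exists\text{ distinct }x^1,\dots,x^{m(n)}\in\zo^n~~\forall j\in[m(n)]~~\Error(C,D,x^j).
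\end{align*}
The worst-case sentence $\LBw^i(s_1,s_2,n_0)$ has the same first line, followed by $\exists x\in\zo^n~\Error(C,D,x)$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $i\ge1$, $n_0\in\bbN$, $\delta\in\bbQ\cap(0,1)$, and $d\ge1$. For $s_1(n)=n^d$ and $s_2(n)=2^{n^\delta}$,
\[
\Tpv^i\nvdash\LBw^i(s_1,s_2,n_0).
\]
\end{theorem}

The average-case sentence provably implies the worst-case one, so we recover the main theorem of Li and Oliveira and its consequence for $\APC_1$.

\begin{corollary}[Main Theorem of \cite{LO23}]\label{cor:LO}
For the same parameters and $m(n)=2^n/n$,
\[
\Tpv^i\nvdash\LB^i(s_1,s_2,m,n_0).
\]
\end{corollary}

\begin{corollary}\label{cor:APC}
For the same parameters, $\APC_1$ proves neither $\LB^3(s_1,s_2,m,n_0)$ nor $\LBw^3(s_1,s_2,n_0)$.
\end{corollary}

\subsection{Techniques}

We show that a proof of the lower bound gives an upper bound that contradicts it. For this overview take $i=1$, so that $C$ is co-nondeterministic and $D$ is nondeterministic.

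\medskip
\noindent\textbf{Removing a Quantifier Alternation.}
The prefix $\exists C\,\forall D$ makes the sentence too complex for the KPT Theorem, which is why \cite{LO23} develops game-theoretic witnessing. We weaken the sentence \emph{before} witnessing it. It implies that for every small circuit $G$ there is a pair $(C,x)$ with $G(C,x)\ne C(x)$: take $D=G(C,\cdot)$. This consequence has the form $\forall\exists\forall$.

The KPT Theorem now gives a Student who proposes pairs $(C,x)$ for a constant number $\ell$ of rounds. Suppose the Teacher answers with a certificate for $G(C,x)=1$ when $C(x)=1$, and with a certificate for $C(x)=0$ otherwise. Then the Student can win only by finding a certificate for $G(C,x)=1$ at a pair with $C(x)=0$. The Teacher never certifies $G$ at such a pair. If we read the pairs as messages and the certificates for $G$ as signatures, the Student has \emph{forged a signature}.

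\medskip
\noindent\textbf{From Forgery to an Upper Bound.}
Let $L$ be an $\mathsf{NP}$ set of strings of length $k\gg n$. Take $u_1,\dots,u_t\in L$, and let a signature of a message consist of certificates for a subset of the $u_j$. The subsets can be chosen so that any forgery contains a certificate that the Teacher never revealed. Thus, among any $t$ members of $L$, the Student can certify one from the certificates of the others. By averaging, polynomially many stored certificates allow the Student to certify all of $L$. This decides $L$ in size $2^{\poly(n)}$, which is below $2^{k^\delta}$ when $k$ is a large power of $n$.

\medskip
\noindent\textbf{Origin of the Ideas.}
The plan of contradicting a provable lower bound by hiding long instances in a circuit with short inputs comes from \cite{Kra11,Pic15,PS21}. Its non-interactive, worst-case form is in \cite{CLO25}. Treating $(C,x)$ as a single string is from \cite{LO23}, and Lemma~\ref{lem:kpt-Ti} is a standard Skolemization, used in \cite{KPT91,LO23}. Withholding one certificate and then collecting advice greedily is the argument by which Kraj\'i\v{c}ek, Pudl\'ak, and Takeuti \cite{KPT91} derive a collapse of the polynomial hierarchy. The signature scheme is Lamport's \cite{Lam79}, in its few-time version \cite{RR02,PWX03} based on cover-free families \cite{KS64}; these families take the place of Nisan--Wigderson designs. What we add is the substitution $D=G(C,\cdot)$ inside the theory and the observation that the Student is a forger, which makes the argument of \cite{KPT91} applicable.

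\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:witnessing} obtains the Student from a proof of the lower bound. Section~\ref{sec:unprov} turns the Student into an upper bound and proves the results stated above.

\section{Preliminaries}\label{sec:prelim}

From now on $i$, $n_0$, $\delta$, $d$, $s_1$, and $s_2$ are fixed as in Theorem~\ref{thm:main}, and $\Sigma^p_0=\mathsf{P}$.

\subsection{Complexity theory}

A \emph{$\Sigma_i$-circuit} is a Boolean circuit $D(x,z_1,\dots,z_i)$ with an input $x$ and $i$ blocks of quantified variables, none longer than the size of $D$. We write $D(x)=1$ if $\exists z_1\forall z_2\cdots D(x,z_1,\dots,z_i)=1$. A \emph{$\Pi_i$-circuit} is defined with the dual prefix. Sizes may be measured in gates or in description length.

A \emph{certificate for $D(x)=1$} is a value of $z_1$ for which the rest of this condition holds. Dually, for a $\Pi_i$-circuit $C$, a \emph{certificate for $C(x)=0$} is a value of $z_1$ such that $\forall z_2\exists z_3\cdots C(x,z_1,\dots,z_i)=0$. Either kind of certificate can be checked with a $\Sigma^p_{i-1}$ oracle.

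\begin{fact}\label{fact:advice}
Let $Q\in\Po$. For every string $\alpha$ and every $k$, the function $u\mapsto Q(\alpha,u)$ on $\zo^k$ has a $\Sigma_i$-circuit of size $\poly(|\alpha|+k)$, where the polynomial depends only on $Q$.
\end{fact}

\begin{proof}
We have $\Po\subseteq\Sigma^p_i$. Convert the polynomial-time predicate in a $\Sigma^p_i$ definition of $Q$ into a circuit, and hard-wire $\alpha$.
\end{proof}

\subsection{Logic and bounded arithmetic}

The class $\Sigma^b_0=\Pi^b_0$ consists of the quantifier-free $\Lpv$-formulas. As usual, $\Sigma^b_j$ and $\Pi^b_j$ allow $j$ alternating blocks of bounded quantifiers, starting with $\exists$ and $\forall$ respectively. A $\forall\Sigma^b_j$-sentence is the universal closure of a $\Sigma^b_j$-formula. The quantifier $\forall n\in\mathsf{LogLog}$ stands for $\forall N$, with $n=||N||$.

Let $\Acc(D,x,z)$ and $\Rej(C,x,y)$ be the $\Pi^b_{i-1}$-formulas saying that $z$ is a certificate for $D(x)=1$ and that $y$ is a certificate for $C(x)=0$. We include the bounds on $z$ and $y$ in these formulas. Then $\Error(C,D,x)$ is
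\[
\big(\exists y\,\Rej(C,x,y)\wedge\exists z\,\Acc(D,x,z)\big)\;\vee\;\big(\forall y\,\neg\Rej(C,x,y)\wedge\forall z\,\neg\Acc(D,x,z)\big).
\]
It is logically equivalent to $\exists y\,\exists z\,\forall v~\theta(C,D,x,y,z,v)$, where
\begin{equation}\label{eq:theta}
\theta\;\eqdef\;\big(\Rej(C,x,y)\wedge\Acc(D,x,z)\big)\;\vee\;\big(\neg\Rej(C,x,v)\wedge\neg\Acc(D,x,v)\big).
\end{equation}

We use the following standard form of Herbrand's Theorem.

\begin{theorem}[KPT Theorem \cite{KPT91}]\label{thm:KPT}
Let $\mathcal U$ be a theory with universal axioms and let $\varphi$ be quantifier-free. If $\mathcal U\vdash\forall\vec x\,\exists\vec y\,\forall v~\varphi(\vec x,\vec y,v)$, then there are $\ell\ge1$ and tuples of terms $f_1,\dots,f_\ell$ such that $\mathcal U$ proves
\begin{equation}\label{eq:KPT}
\forall\vec x~\forall v_1,\dots,v_\ell~\bigvee_{r=1}^{\ell}\varphi\big(\vec x,\,f_r(\vec x,v_1,\dots,v_{r-1}),\,v_r\big).
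\end{equation}
\end{theorem}

\section{Witnessing for Lower Bound Sentences}\label{sec:witnessing}

\subsection{The KPT Theorem for \texorpdfstring{$\Tpv^i$}{T(i,PV)}}

\begin{lemma}\label{lem:kpt-Ti}
Let $\varphi$ be a Boolean combination of $\Pi^b_{i-1}$-formulas. If $\Tpv^i\vdash\forall\vec x\,\exists\vec y\,\forall v~\varphi(\vec x,\vec y,v)$, then \eqref{eq:KPT} holds in $\bbN$ for some $\ell\geq 1$ and some $f_1,\dots,f_\ell\in\FPo$.
\end{lemma}

\begin{proof}
Add to $\Lpv$ a symbol for each function in $\FPo$, and let $\mathcal U$ consist of the true universal sentences of the larger language. Every term still denotes a function in $\FPo$.

We show by induction that each formula in $\Sigma^b_{i-1}\cup\Pi^b_{i-1}$ is equivalent in $\mathcal U$ to a quantifier-free formula. Connectives are immediate. By duality, the only other case is $\exists y\le\tau(\vec x)~\psi(\vec x,y)$ with $\psi\in\Sigma^b_{i-1}$. Let $\psi'$ be a quantifier-free equivalent of $\psi$. By binary search, some $g\in\FPo$ finds a suitable $y$ whenever there is one. Hence the universal closure of
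\[
y\le\tau(\vec x)\wedge\psi'(\vec x,y)\;\longrightarrow\;g(\vec x)\le\tau(\vec x)\wedge\psi'(\vec x,g(\vec x))
\]
is an axiom of $\mathcal U$, and the right-hand side is the required equivalent.

In particular, each axiom of $\Tpv^i$ is equivalent in $\mathcal U$ to a true universal sentence, so $\mathcal U$ proves it. Now apply Theorem~\ref{thm:KPT} to $\mathcal U$ and a quantifier-free equivalent of $\varphi$.
\end{proof}

\subsection{A proof of the lower bound yields a forger}\label{sec:forger}

A \emph{query} for length $n$ is a pair $p=(C,x)$, where $C$ is a $\Pi_i$-circuit on $n$ inputs of size at most $n^d$ and $x\in\zo^n$. It is \emph{positive} if $C(x)=1$ and \emph{negative} if $C(x)=0$. Fix an integer $a\ge 2$, depending only on $d$ and $i$, such that for large $n$ the descriptions of these circuits can be padded to $n^a-n$ bits. We identify a query with the resulting string of length
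\[
b\eqdef n^a .
\]

Let $G$ be a $\Sigma_i$-circuit on $b$ inputs. We write $G_C$ for the circuit on $n$ inputs obtained by hard-wiring the description of $C$. The quantified variables are left untouched, so $G_C(x)=1$ and $G(C,x)=1$ have the same certificates. A \emph{valid reply} to a pair $p=(C,x)$ is
\begin{itemize}
\item a certificate for $G(p)=1$, if $p$ is a positive query;
\item a certificate for $C(x)=0$, if $p$ is a negative query;
\item any string, if $p$ is not a query.
\end{itemize}
Finally, let $N_n$ be the number whose binary expansion consists of $2^{n-1}$ ones, so that $||N_n||=n$.

\begin{lemma}[Forging Lemma]\label{lem:forge}
If $\Tpv^i\vdash\LBw^i(s_1,s_2,n_0)$, then there are $\ell\geq 1$ and $f_1,\dots,f_\ell\in\FPo$ with the following property. Let $n$ be large, and let $G$ be a $\Sigma_i$-circuit on $b$ inputs such that every $G_C$ has size at most $s_2(n)$. Suppose that for each $r\in[\ell]$,
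\[
(p_r,z_r)=f_r(N_n,G,v_1,\dots,v_{r-1})\qquad\text{and}\qquad v_r\text{ is a valid reply to }p_r .
\]
Then, for some $r$, the pair $p_r$ is a negative query and $z_r$ is a certificate for $G(p_r)=1$.
\end{lemma}

\begin{proof}
Hard-wiring takes polynomial time, so $G_C$ is given by an $\Lpv$-term in $N$, $G$, and $C$. Instantiating $\forall D$ with this term, we see that $\LBw^i(s_1,s_2,n_0)$ logically implies
\begin{align*}
\forall N,G~~\exists C,x,y,z~~\forall v~~\Big[\,n\ge n_0\;\to\;\Big(&C\in\PiS[s_1(n)]\;\wedge\\
&\big(G_C\in\SigS[s_2(n)]\to x\in\zo^n\wedge\theta(C,G_C,x,y,z,v)\big)\Big)\Big],
\end{align*}
where $n=||N||$. The conditions on the form and size of $C$, $G_C$, and $x$ are quantifier-free, so Lemma~\ref{lem:kpt-Ti} applies. Its $r$-th function returns a tuple $(C_r,x_r,y_r,z_r)$; let $f_r$ return $p_r=(C_r,x_r)$ and $z_r$.

Take $n\ge n_0$, $G$, and $v_1,\dots,v_\ell$ as in the statement. By \eqref{eq:KPT}, there is a round $r$ in which $p_r$ is a query and $\theta(C_r,G_{C_r},x_r,y_r,z_r,v_r)$ holds. Since $v_r$ is a valid reply, the second disjunct of \eqref{eq:theta} is false. So the first disjunct holds. It says that $y_r$ certifies $C_r(x_r)=0$ and that $z_r$ certifies $G(p_r)=1$.
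\end{proof}

\section{Unprovability of Worst-Case Lower Bounds}\label{sec:unprov}

\subsection{An upper bound from the provability of the lower bound}

In the next lemma, what matters is that the exponent $a$ does not depend on $c$.

\begin{lemma}\label{lem:upper}
Suppose that $\Tpv^i\vdash\LBw^i(s_1,s_2,n_0)$, and fix an integer $c\ge1$. For all large $n$, every $\Pi_i$-circuit $E$ on $k=n^c$ inputs of size at most $k^d$ is equivalent to a $\Sigma_i$-circuit of size $2^{O(n^a)}$. The implied constant does not depend on $n$ or $E$.
\end{lemma}

\begin{proof}
Take $\ell$ and $f_1,\dots,f_\ell$ from Lemma~\ref{lem:forge}. Let $L\eqdef\{u\in\zo^k\mid E(u)=0\}$, and for each $u\in L$ fix a certificate $w(u)$ for $E(u)=0$. Let $\Lambda$ be a table that lists every negative query $(C,x)$ for length $n$, together with a certificate for $C(x)=0$. Its length is $2^{O(b)}$.

\medskip
\noindent\textbf{Step 1: The circuit given to the Student.}
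Let $T_1,\dots,T_t$ be all conjunctions of $\ell$ literals on $b$ variables, taken in order and with repetitions allowed. Thus $t=(2b)^\ell=\poly(n)$. They have the following cover-free property:
\begin{itemize}
\item[$(\ast)$] If $P\subseteq\zo^b$, $|P|\le\ell$, and $p\in\zo^b\setminus P$, then some $T_j$ is true at $p$ and false on all of $P$.
\end{itemize}
Indeed, for each $q\in P$ choose a literal that is true at $p$ and false at $q$, and pad with literals true at $p$.

For a tuple $\vec u=(u_1,\dots,u_t)$ of $k$-bit strings, define
\[
G^{\vec u}(p)\;\eqdef\;\bigwedge_{j=1}^{t}\big(T_j(p)\to E(u_j)=0\big).
\]
We build this as a $\Sigma_i$-circuit from $t$ negated copies of $E$ with disjoint quantified variables. Each block of $G^{\vec u}$ is the concatenation of the corresponding blocks of the copies. Since the variables are disjoint, the quantifiers distribute over the conjunction, and so:
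\begin{itemize}
\item[$(\ast\ast)$] A string $z=(z^1,\dots,z^t)$ is a certificate for $G^{\vec u}(p)=1$ if and only if $z^j$ is a certificate for $E(u_j)=0$ for every $j$ with $T_j(p)=1$.
\end{itemize}
The circuit $G^{\vec u}$ and all its restrictions $G^{\vec u}_C$ have size $\poly(n)$, which is at most $s_2(n)$ for large $n$.

\medskip
\noindent\textbf{Step 2: The Teacher.}
Let $\vec w=(w_1,\dots,w_t)$ be any tuple of values for the first block of $E$. The procedure $\Play(\vec u,\vec w)$ computes $(p_r,z_r)=f_r(N_n,G^{\vec u},v_1,\dots,v_{r-1})$ for $r=1,\dots,\ell$, with the following replies.
\begin{itemize}
\item If $p_r$ is a positive query, then $v_r=(v_r^1,\dots,v_r^t)$, where $v_r^j=w_j$ if $T_j(p_r)=1$, and $v_r^j$ is all zeros otherwise.
\item If $p_r$ is a negative query, then $v_r$ is the certificate listed in $\Lambda$.
\item If $p_r$ is not a query, then $v_r=0$.
\end{itemize}
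A query is negative exactly when it occurs in $\Lambda$. Hence, given $N_n$, $E$, $\Lambda$, $\vec u$, and $\vec w$ as input, the procedure runs in polynomial time with a $\Sigma^p_{i-1}$ oracle.

\medskip
\noindent\textbf{Step 3: Withholding one certificate.}
For $\vec u\in L^t$ and $j\in[t]$, the \emph{hint} $h(\vec u,j)$ consists of $j$ and the pairs $(u_e,w(u_e))$ for all $e\ne j$. Note that it does not depend on $u_j$. Given this hint and an arbitrary $u\in\zo^k$, run $\Play$ with the strings and certificates of the hint in the positions $e\neq j$, and with $u$ and the all-zero string in position $j$. We say that the hint \emph{covers} $u$ if, in some round $r$, the component $z_r^j$ is a certificate for $E(u)=0$.

By definition, a hint covers only members of $L$. Whether it covers $u$ is a $\Po$ predicate of $N_n$, $E$, $\Lambda$, the hint, and $u$. We claim:
\begin{itemize}
\item[$(\ast\!\ast\!\ast)$] For every $\vec u\in L^t$ there is $j\in[t]$ such that $h(\vec u,j)$ covers $u_j$.
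\end{itemize}
To see this, consider $\Play(\vec u,\vec w)$ with $w_e=w(u_e)$ for all $e$. By $(\ast\ast)$ and the choice of $\Lambda$, all replies are valid. Lemma~\ref{lem:forge} gives a round $r$ in which $p_r$ is a negative query and $z_r$ is a certificate for $G^{\vec u}(p_r)=1$. Let $P$ be the set of positive queries among $p_1,\dots,p_{r-1}$. As $p_r$ is negative, $p_r\notin P$. By $(\ast)$, some $T_j$ is true at $p_r$ and false on $P$.

Since $T_j(p_r)=1$, property $(\ast\ast)$ shows that $z_r^j$ is a certificate for $E(u_j)=0$. Since $T_j$ is false on $P$, the string $w_j$ is not read in computing $v_1,\dots,v_{r-1}$. It does not enter $G^{\vec u}$ either. Replacing $w_j$ by zeros therefore leaves $z_r$ unchanged, which proves the claim.

\medskip
\noindent\textbf{Step 4: Few hints cover $L$.}
Let $V\subseteq L$ be nonempty, and choose $\vec u\in V^t$ and $j\in[t]$ uniformly and independently. By $(\ast\!\ast\!\ast)$, the hint $h(\vec u,j)$ covers $u_j$ with probability at least $1/t$. Conditioned on the hint, $u_j$ is uniform in $V$. So some hint covers at least a $1/t$ fraction of $V$.

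Apply this repeatedly, each time to the set of members of $L$ that are not yet covered. Since
\[
2^k(1-1/t)^{tk}\le 2^k\exp(-k)<1,
\]
we obtain a list $H$ of at most $tk$ hints that together cover $L$. Hence, for every $u\in\zo^k$,
\[
E(u)=1\quad\Longleftrightarrow\quad\text{no hint in $H$ covers $u$.}
\]
The right-hand side is a fixed $\Po$ predicate of $u$ and $\alpha\eqdef(N_n,E,\Lambda,H)$. The strings $E$ and $H$ have length $\poly(n)$, so $|\alpha|=2^{O(b)}=2^{O(n^a)}$. Fact~\ref{fact:advice} gives the required $\Sigma_i$-circuit.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Tpv^i\vdash\LBw^i(s_1,s_2,n_0)$. Fix an integer $c>a/\delta$, let $n$ be large, and put $k=n^c\ge n_0$. By Lemma~\ref{lem:upper}, every $\Pi_i$-circuit on $k$ inputs of size at most $s_1(k)$ is equivalent to a $\Sigma_i$-circuit of size
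\[
2^{O(n^a)}\le2^{n^{c\delta}}=s_2(k).
\]
Thus $\LBw^i(s_1,s_2,n_0)$ is false in $\bbN$. This is impossible, because the axioms of $\Tpv^i$ are true in $\bbN$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LO}]
The inequality $m(n)\ge1$ is a true universal statement, and hence an axiom of $\Tpv^i$. Taking $x=x^1$, the theory derives $\LBw^i(s_1,s_2,n_0)$ from $\LB^i(s_1,s_2,m,n_0)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:APC}]
The theory $\APC_1$ is axiomatized by the universal axioms of $\PV$ and the instances of the dual weak pigeonhole principle for polynomial-time functions. All of these are true $\forall\Sigma^b_2$-sentences, so $\Tpv^3$ contains $\APC_1$, as noted in \cite{LO23}. Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:LO} with $i=3$.
\end{proof}

\end{document}
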